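\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title[Density of spectral data for CMC tori]
{A Short Proof of the Density of Spectral Data for Constant Mean Curvature Tori in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carberry and Schmidt proved that, for every genus and every pair of Sym points, the spectral curves of constant mean curvature (CMC) tori in $S^3$ are dense among the smooth spectral curves of finite-type solutions of the sinh-Gordon equation. We give a short proof of their theorem. The periods are local coordinates wherever a certain determinant is non-zero, and we check that it is non-zero on one explicit smooth curve with a cyclic symmetry. The argument uses neither induction on the genus nor singular curves.
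\end{abstract}

\maketitle

\section{Introduction}

Through the work of Pinkall and Sterling, Hitchin and Bobenko \cite{PS89,Hi90,Bo91}, the study of constant mean curvature (CMC) tori in space forms has become a study of hyperelliptic curves. A curve with a suitable real structure always produces CMC immersions of the plane. These close up to tori only if certain abelian integrals on the curve are integer multiples of $2\pi i$, and it is not evident that this can be arranged. That it can in arbitrarily high genus was shown for tori in $\R^3$ by Ercolani, Kn\"orrer and Trubowitz \cite{EKT93} and Jaggy \cite{Ja94}, and for minimal tori in $S^3$ by Carberry \cite{Ca07}, in each case by perturbing a singular curve. For CMC tori in $S^3$, Carberry and Schmidt \cite{CS16a} obtained a global result: the curves which give tori are dense in the space $\mathcal H^g$ of all smooth spectral curves of genus $g$, even when the two Sym points are prescribed. This is Theorem~\ref{theorem:density} below.

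The proof in \cite{CS16a}, which is the only one known to us, shows that a period map is a local diffeomorphism at curves satisfying two conditions. The first is that two polynomials $b_1,b_2$ attached to the curve have no common root, and the second is that a certain sum of residues is non-zero. Most of the work lies in showing that these conditions hold on a dense set. Each is handled by an induction on the genus in which a double point is opened. The second also needs a blow-up at the double point to compute a limit, and a complexification to pass between the components of the set where the first holds. The deformation theory involved has recently been developed further by Hasse, Ogilvie and Schmidt \cite{HOS26} and, for nodal curves, by Ogilvie \cite{Og26}.

We replace all of this work by two observations. First, a single condition suffices, namely that $2g+1$ given polynomials be linearly independent. It is the non-vanishing of a determinant which is real-analytic on the whole connected manifold $\mathcal H^g$, so one example in each genus is enough. Secondly, the curve
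\[
y^2=\lambda\,(2h\lambda^g-\lambda^{2g}-1),\qquad h=\cosh g,
\]
is such an example. Its symmetry forces $b_1,b_2$ to be linear combinations of $1-\beta\lambda^g$ and $\lambda^{g+1}-\beta\lambda$ for a single constant $\beta$. The required independence then follows from the inequalities $1<\beta<h$, which come from the monotonicity of $\cosh$ on $[0,\infty)$.

The plan of combining the Inverse Function Theorem with the density of the rationals is that of \cite{CS16a} and its predecessors. Lemma~\ref{lemma:isomorphism} is a variant of the corresponding lemma of \cite{CS16a}. It rests on the Whitham equations (see \cite{GS95,KSS15}), which we treat algebraically, as is done in \cite{CS16b,CO19,HOS26}. The material leading to Lemma~\ref{lemma:plane} is standard, and our account is close to \cite[Section~1.2]{HOS26}. Testing a generic property on an object with extra symmetry is an old device, but we have not found it applied to this problem. Our contribution is this application, in Lemma~\ref{lemma:example}, together with the use of a single determinant.

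Section~2 recalls the periodicity conditions, which are all that we take from the theory of CMC surfaces. Section~3 contains the complete proof.

\section{The Spectral Curve Description}

Away from umbilic points, the Gauss equation of a CMC surface in $S^3$ is the sinh-Gordon equation. This equation expresses the flatness of a family of connections depending on a parameter $\lambda\in\C^\times$, and the surface is recovered from parallel frames at two values $\lambda_1\neq\lambda_2\in S^1$, the Sym points. For a torus, the eigenvalues $\mu_1,\mu_2$ of the holonomy along two generators of the lattice are functions on a hyperelliptic curve, the spectral curve. We describe the smooth curves which occur, with the conventions of \cite{CS16a}.

Write $P^d$ for the space of complex polynomials in $\lambda$ of degree at most $d$, with $P^{-1}=\{0\}$. Those $p\in P^d$ with $\lambda^d\,\overline{p(\bar\lambda^{-1})}=p(\lambda)$ form a real subspace $P^d_\R$ of dimension $d+1$, and $P^d=P^d_\R\oplus iP^d_\R$. For $g\geq0$, let $\mathcal H^g$ be the set of $a\in P^{2g}_\R$ which have $2g$ distinct roots, have highest coefficient of modulus one, and satisfy $\lambda^{-g}a(\lambda)>0$ on $S^1$. These are precisely the polynomials
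\[
a(\lambda)=\prod_{j=1}^g\frac{(\lambda-\eta_j)(1-\bar\eta_j\lambda)}{|\eta_j|}
\]
with $\eta_1,\dots,\eta_g$ distinct points of the punctured open unit disc. Thus $\mathcal H^g$ is a connected real-analytic manifold of dimension $2g$, with the $\eta_j$ as local coordinates.

For $a\in\mathcal H^g$, let $X_a$ be the compact Riemann surface of genus $g$ defined by $y^2=\lambda a(\lambda)$. Its branch points lie over $0$, $\infty$ and the roots of $a$. It carries the involutions
\[
\sigma(\lambda,y)=(\lambda,-y),\qquad
\rho(\lambda,y)=(\bar\lambda^{-1},\bar\lambda^{-g-1}\bar y),
\]
and $\rho$ fixes every point over $S^1$. Each $b\in P^{g+1}_\R$ defines a differential
\begin{equation}\label{eq:Theta}
\Theta_b=\frac{b(\lambda)\,d\lambda}{\lambda y},\qquad\text{with}\qquad
\sigma^*\Theta_b=-\Theta_b,\quad\rho^*\Theta_b=-\overline{\Theta_b}.
\end{equation}
If $b(0)=0$ then $\Theta_b$ is holomorphic. Otherwise its only poles are double poles without residue over $0$ and $\infty$.

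By \cite{Bo91}, in the formulation of \cite[Section~3]{CS16a}, the triple $(a,\lambda_1,\lambda_2)$ is the spectral data of CMC tori in $S^3$ exactly when there are $\R$-linearly independent $b_1,b_2\in P^{g+1}_\R$ and holomorphic functions $\mu_1,\mu_2\colon X_a\setminus\lambda^{-1}\{0,\infty\}\to\C^\times$ such that, for $k=1,2$,
\begin{equation}\label{eq:closing}
d\log\mu_k=\Theta_{b_k},\qquad\sigma^*\mu_k=\mu_k^{-1},\qquad
\mu_k(\lambda_1)=\mu_k(\lambda_2)=\pm1.
\end{equation}
The set of such $a\in\mathcal H^g$ is denoted by $\mathcal H^g(\lambda_1,\lambda_2)$.

\section{Density of spectral curves of constant mean curvature tori}

Since $\rho$ reverses orientation, both eigenspaces of $\rho_*$ on $H_1(X_a,\Q)$ are isotropic for the intersection form, and so each has dimension $g$. Choose integral cycles $A_1,\dots,A_g$ spanning the $(-1)$-eigenspace and $B_1,\dots,B_g$ spanning the $(+1)$-eigenspace, all avoiding the branch points. If we keep their projections to the $\lambda$-plane fixed and continue $y$, we obtain cycles with the same properties on all nearby curves, and the integrals of $\Theta_b$ over them are real-analytic in $a$.

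By \eqref{eq:Theta}, the $A$-periods of $\Theta_b$ are real and its $B$-periods are imaginary. Hence the space
\[
\mathcal B_a=\{b\in P^{g+1}_\R\mid\text{all periods of }\Theta_b\text{ are imaginary}\}
\]
consists of the $b$ for which the $A$-periods vanish.

\begin{lemma}\label{lemma:plane}
For $a\in\mathcal H^g$ and $w\in\C$ there is a unique $b\in\mathcal B_a$ with $b(0)=w$. It is $\R$-linear in $w$ and real-analytic in $(a,w)$.
\end{lemma}

\begin{proof}
Consider the $\R$-linear map $P^{g+1}_\R\to\C\times\R^g$ which sends $b$ to $b(0)$ and the $A$-periods of $\Theta_b$. If $b$ lies in its kernel, then $\Theta_b$ is a holomorphic differential with imaginary periods and therefore vanishes. Both spaces have dimension $g+2$, so the map is invertible. It is real-analytic in $a$, and hence so is its inverse.
\end{proof}

In particular $\mathcal B_a$ is a real plane. The triples $(a,b_1,b_2)$ in which $b_1,b_2$ is a basis of $\mathcal B_a$ form a manifold $\mathcal F^g$ of dimension $2g+4$, identified by $(a,b_1(0),b_2(0))$ with an open subset of $\mathcal H^g\times\C^2$.

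\begin{theorem}[Carberry--Schmidt]\label{theorem:density}
Let $g\geq0$ and let $\lambda_1,\lambda_2\in S^1$ be distinct. Then $\mathcal H^g(\lambda_1,\lambda_2)$ is dense in $\mathcal H^g$.
\end{theorem}

\begin{proof}
For $j=1,2$ pick $p_j\in X_a$ over $\lambda_j$ and a path $\gamma_j$ from $\sigma(p_j)$ to $p_j$ which avoids the branch points. We carry these paths to nearby curves in the same way as the cycles. As $\rho$ fixes the ends of $\gamma_j$, the difference $\rho_*\gamma_j-\gamma_j$ is a cycle, and it lies in the $(-1)$-eigenspace. So by \eqref{eq:Theta} the integral $\int_{\gamma_j}\Theta_b$ is imaginary for $b\in\mathcal B_a$. Near any point of $\mathcal F^g$ we therefore have a smooth map to $\R^{2g+4}$,
\[
\Phi(a,b_1,b_2)=\frac1{2\pi i}\left(\int_{B_1}\Theta_{b_k},\dots,\int_{B_g}\Theta_{b_k},\int_{\gamma_1}\Theta_{b_k},\int_{\gamma_2}\Theta_{b_k}\right)_{k=1,2}.
\]
The set $\mathcal N^g\subset\mathcal H^g$ of Definition~\ref{definition:N} below has two properties.
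\begin{enumerate}
\item[(I)] It is dense in $\mathcal H^g$ (Lemmata~\ref{lemma:dense} and~\ref{lemma:example}).
\item[(II)] The differential $d\Phi$ is invertible at every $(a,b_1,b_2)\in\mathcal F^g$ with $a\in\mathcal N^g$ (Lemma~\ref{lemma:isomorphism}).
\end{enumerate}
Let $U\subset\mathcal H^g$ be open and non-empty. By (I), (II) and the Inverse Function Theorem, there is a triple $(a,b_1,b_2)\in\mathcal F^g$ with $a\in U$ and $\Phi(a,b_1,b_2)\in\Q^{2g+4}$. The $A_j$ and $B_j$ span the rational homology. So after multiplying $b_1,b_2$ by a positive integer, we may assume that all periods of $\Theta_{b_k}$, and its integrals along $\gamma_1$ and $\gamma_2$, lie in $4\pi i\Z$. Then
\[
\mu_k(p)=\exp\left(\frac12\int_{\sigma(p)}^p\Theta_{b_k}\right)
\]
does not depend on the path of integration. It satisfies $\sigma^*\mu_k=\mu_k^{-1}$ and $d\log\mu_k=\frac12(\Theta_{b_k}-\sigma^*\Theta_{b_k})=\Theta_{b_k}$, and it equals $1$ over $\lambda_1$ and $\lambda_2$. Thus \eqref{eq:closing} holds and $U$ meets $\mathcal H^g(\lambda_1,\lambda_2)$.
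\end{proof}

\begin{definition}\label{definition:N}
Let $\mathcal N^g$ be the set of $a\in\mathcal H^g$ for which the $2g+1$ polynomials
\begin{equation}\label{eq:list}
a,\qquad b_1,\ \lambda b_1,\ \dots,\ \lambda^{g-1}b_1,\qquad b_2,\ \lambda b_2,\ \dots,\ \lambda^{g-1}b_2
\end{equation}
form a basis of $P^{2g}$ over $\C$, where $b_1,b_2$ is a basis of $\mathcal B_a$.
\end{definition}

The span of \eqref{eq:list} is unchanged if $b_1,b_2$ is replaced by any basis of the complex plane $\mathcal B_a\oplus i\mathcal B_a\subset P^{g+1}$. The condition may therefore be tested on any such basis.

\begin{lemma}\label{lemma:isomorphism}
If $(a,b_1,b_2)\in\mathcal F^g$ and $a\in\mathcal N^g$, then $d\Phi$ is invertible at $(a,b_1,b_2)$.
\end{lemma}

\begin{proof}
The dimensions agree, so it suffices to show that a tangent vector $(\dot a,\dot b_1,\dot b_2)$ in the kernel is zero. Differentiating $\Theta_{b_k}$ along this vector at fixed $\lambda$ gives
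\[
\dot\Theta_k=\frac{2a\dot b_k-\dot ab_k}{2a}\,\frac{d\lambda}{\lambda y}.
\]
This differential has poles only at the branch points, of order at most two, and it has no residues because it is odd under $\sigma$. Its $A$-periods vanish by the definition of $\mathcal F^g$, and its $B$-periods vanish by assumption. Hence $\dot\Theta_k=d\dot q_k$ for a meromorphic function $\dot q_k$, which we may take to be odd under $\sigma$, with at most simple poles at the branch points and no others. The product $c_k=y\dot q_k$ is $\sigma$-invariant, holomorphic over $\C$ and $O(|\lambda|^{g+1})$ at infinity, so $c_k\in P^{g+1}$. Moreover $2\dot q_k(p_j)=\int_{\gamma_j}\dot\Theta_k=0$ for $j=1,2$, so
\[
c_k=(\lambda-\lambda_1)(\lambda-\lambda_2)\,e_k\qquad\text{with }e_k\in P^{g-1}.
\]
Written out, $\dot\Theta_k=d(c_k/y)$ is the Whitham equation
\begin{equation}\label{eq:whitham}
2a\dot b_k-\dot ab_k=2\lambda ac_k'-(a+\lambda a')c_k,
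\end{equation}
where a prime denotes $d/d\lambda$. At a root $\eta$ of $a$ it becomes
\begin{equation}\label{eq:root}
\dot a(\eta)\,b_k(\eta)=\eta\,a'(\eta)(\eta-\lambda_1)(\eta-\lambda_2)\,e_k(\eta),\qquad k=1,2.
\end{equation}
The roots of $a$ are simple, non-zero and not on $S^1$, so the factor in front of $e_k(\eta)$ is non-zero. It follows that $e_1b_2-e_2b_1\in P^{2g}$ vanishes at all $2g$ roots of $a$, and is therefore a constant multiple of $a$. Since the polynomials \eqref{eq:list} are linearly independent, $e_1=e_2=0$.

Since the polynomials \eqref{eq:list} span $P^{2g}$, they have no common root, so $b_1$ and $b_2$ do not both vanish at any root $\eta$ of $a$. Now \eqref{eq:root} gives $\dot a(\eta)=0$. Thus $\dot\eta_j=-\dot a(\eta_j)/a'(\eta_j)=0$ for each $j$, that is, $\dot a=0$. Finally \eqref{eq:whitham} gives $\dot b_1=\dot b_2=0$.
\end{proof}

It remains to prove (I).

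\begin{lemma}\label{lemma:dense}
The set $\mathcal N^g$ is either empty or open and dense in $\mathcal H^g$.
\end{lemma}

\begin{proof}
Normalise $b_1,b_2\in\mathcal B_a$ by $b_1(0)=1$ and $b_2(0)=i$. By Lemma~\ref{lemma:plane}, the determinant of the coefficients of the polynomials \eqref{eq:list} is a real-analytic function on the connected manifold $\mathcal H^g$. The set $\mathcal N^g$ is the complement of its zero set.
\end{proof}

\begin{lemma}\label{lemma:example}
We have $\mathcal N^0=\mathcal H^0=\{1\}$. For $g\geq1$ and $h=\cosh g$, the polynomial $a=2h\lambda^g-\lambda^{2g}-1$ belongs to $\mathcal N^g$.
\end{lemma}

\begin{proof}
For $g=0$ the list \eqref{eq:list} consists of $a=1$ alone, so let $g\geq1$. The roots of $a$ are the $2g$ points $\zeta\exp(\pm1)$ with $\zeta^g=1$, and $\lambda^{-g}a=2h-\lambda^g-\lambda^{-g}$ is positive on $S^1$. Hence $a\in\mathcal H^g$.

We first determine $\mathcal B_a$. For $\zeta^g=1$, the segment $\lambda=\zeta e^u$, $-1\leq u\leq1$, joins two roots of $a$, and its preimage in $X_a$ is a closed curve $A_\zeta$. The involution $\rho$ maps $A_\zeta$ to itself, sends $u$ to $-u$ and fixes the two points with $u=0$. So $\rho_*A_\zeta=-A_\zeta$, and $\int_{A_\zeta}\Theta_b=0$ for all $b\in\mathcal B_a$. Along $A_\zeta$ we have
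\[
\frac{d\lambda}{\lambda}=du,\qquad y=\pm\sqrt{2\zeta}\;e^{(g+1)u/2}\sqrt{h-\cosh gu}.
\]
For $b=\sum_{n=0}^{g+1}x_n\lambda^n\in\mathcal B_a$, the vanishing of this period therefore reads
\[
\sum_{n=0}^{g+1}m_nx_n\zeta^n=0,\qquad\text{where}\quad
m_n=\int_{-1}^1\frac{\cosh\bigl((n-\frac{g+1}2)u\bigr)}{\sqrt{h-\cosh gu}}\,du>0.
\]
Here we have used the symmetry $u\mapsto-u$ to replace an exponential by its even part. As this holds for all $g$ values of $\zeta$, there are $s,t\in\C$ with
\[
\sum_{n=0}^{g+1}m_nx_n\lambda^n=s(1-\lambda^g)+t(\lambda^{g+1}-\lambda).
\]
Since $m_{g+1}=m_0$ and $m_g=m_1$, this says that $m_0b=sb_++tb_-$, where
\[
b_+=1-\beta\lambda^g,\qquad b_-=\lambda^{g+1}-\beta\lambda,\qquad\beta=\frac{m_0}{m_1}.
\]
Comparing dimensions, we see that $b_+,b_-$ is a basis of $\mathcal B_a\oplus i\mathcal B_a$.

For $0<|u|<1$ we have, because $\frac{g+1}2\leq g$,
\[
\cosh\tfrac{(g-1)u}2<\cosh\tfrac{(g+1)u}2<h\leq h\cosh\tfrac{(g-1)u}2.
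\]
Integrating against $(h-\cosh gu)^{-1/2}du$ gives $m_1<m_0<hm_1$, that is,
\[
1<\beta<h.
\]

Now form the list \eqref{eq:list} with $b_+,b_-$ in place of $b_1,b_2$. For $1\leq j\leq g-1$, the two polynomials
\[
\lambda^jb_+=\lambda^j-\beta\lambda^{g+j},\qquad
\lambda^{j-1}b_-=\lambda^{g+j}-\beta\lambda^j
\]
have the same span as $\lambda^j,\lambda^{g+j}$, because $\beta^2\neq1$. The three remaining polynomials are
\[
b_+=1-\beta\lambda^g,\qquad\lambda^{g-1}b_-=\lambda^{2g}-\beta\lambda^g,\qquad a=2h\lambda^g-\lambda^{2g}-1.
\]
Their sum is $2(h-\beta)\lambda^g\neq0$, so they have the same span as $1,\lambda^g,\lambda^{2g}$. Thus the list spans $P^{2g}$, and $a\in\mathcal N^g$.
\end{proof}

\end{document}
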